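\documentclass[12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[round]{natbib}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\nul}{\text{\o}}
\newcommand{\ind}{\mathit{ind}}
\newcommand{\Ch}{\mathit{Ch}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

\begin{document}
\title{Stable matching under total unimodularity:\\ a cutoff approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

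\begin{abstract}
This paper gives a short proof of Huang's theorem that a many-to-one market has a stable matching whenever the firms' demand type is totally unimodular. We interpolate the aggregate demand for workers between integer cutoffs. Brouwer's theorem clears the market, and Cramer's rule shows that the clearing cutoffs can be taken to be integers. No result from matching theory or polyhedral theory is used. The proof needs total unimodularity only for the changes caused by a single worker, so it also covers college admission.
\end{abstract}

\section{Introduction}

A stable matching always exists in the markets of \cite{GS62}, and more generally when firms regard workers as substitutes (\citealp{RS90}, Chapter 6). Once some workers are complements, existence depends on how the firms' preferences fit together. The following market of \cite{CKK19} (henceforth, CKK) has no stable matching.
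\begin{equation}\label{bad}
\begin{aligned}
&f_1: \{w_1,w_2\}\succ\emptyset &\qquad\qquad w_1&: f_1\succ f_2\succ\nul\\
&f_2: \{w_1\}\succ\{w_2\}\succ\emptyset & w_2&: f_2\succ f_1\succ\nul
\end{aligned}
\end{equation}
Here $\nul$ stands for unemployment. \cite{H23a} contrasts it with the next market, in which assigning both workers to $f_2$ is stable.
\begin{equation}\label{good}
\begin{aligned}
&f_1: \{w_1,w_2\}\succ\emptyset &\qquad w_1&: f_1\succ f_2\succ\nul\\
&f_2: \{w_1,w_2\}\succ\{w_1\}\succ\{w_2\}\succ\emptyset & w_2&: f_2\succ f_1\succ\nul
\end{aligned}
\end{equation}
Huang explains the difference by the firms' demand type, the set of vectors by which their choices change when more workers become available. In (\ref{bad}) this set contains $(1,-1)$ and $(1,1)$, whose determinant is $2$. In (\ref{good}) it is totally unimodular, and Huang's main theorem says that this property is enough for a stable matching to exist. The original proof obtains a stable matching of a continuum market from CKK and then rounds it by integer programming.

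This paper proves the theorem directly. Let each worker apply to the first $p_w$ options on her list, and let each firm choose among its applicants. If every worker is chosen exactly once, the outcome is stable. Raising one cutoff $p_w$ by one gives one firm one more applicant, so aggregate demand changes by a vector of the demand type, by a unit vector, or not at all. When we interpolate aggregate demand between integer cutoffs, each linear piece therefore has determinant $0$ or $\pm1$. It follows from Brouwer's theorem that the market clears on some invertible piece, and on such a piece the solution is an integer vector.

The argument only looks at how a firm reacts to one additional applicant. As an application, we obtain with no further work an existence theorem that contains both Huang's theorem and that of Gale and Shapley. See Section \ref{Sec_App}.

\subsection{Related literature}

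Unimodularity entered the study of indivisible goods through markets with transfers; see \cite{DKM01} and \cite{BK19}. The latter paper introduced demand types, and \cite{H23a} adapted them to matching without transfers. The fact that a unimodular linear system has an integer solution is the source of integrality in these papers, as it is here. \cite{H22a} applies the continuum method under a balancedness condition, and \cite{H22b} relates totally unimodular demand types to cycles in a hypergraph of firms and workers.

A second line of work obtains stable fractional matchings from the lemma of \cite{S67}; see \cite{AF03} and \cite{NV18}. \cite{H23b} does so for general many-to-one markets, using a device of \cite{K10}. Scarf's lemma also gives stable matchings in unimodular hypergraphs (see \citealp{BCS25}), which is the case of Huang's theorem in which each firm has one acceptable set. \cite{C26} shows that finding a stable matching is PPAD-complete already in this case. One should thus not expect an efficient procedure such as deferred acceptance to replace our use of Brouwer's theorem. Section \ref{Sec_compare} compares our proof with the routes through CKK and Scarf.

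The ingredients of our proof are familiar. \cite{AL16} describe stable matchings by market-clearing cutoffs of colleges. We put the cutoffs on the workers' side, in the spirit of the fixed-point characterizations of \cite{A00}, \cite{EO04}, and \cite{HM05}. Our interpolation is the linear one on the triangulation of \cite{F42}, known on the unit cube as the extension of \cite{L83}. We write it as a rounding by one common random number, a device that \cite{TS98} applied to fractional stable matchings. Interpolating a lattice map and then showing that it has an integer zero is the pattern of the discrete fixed-point theorems of \cite{IMT05} and \cite{LTY07}. Those theorems assume that the map preserves directions, whereas we use determinants. Recently, \cite{WXB26} combined hospitals' cutoffs with a parity argument on a grid to study matching with couples when capacities may be modified. What we add is the observation that the demand type supplies the columns of the Jacobian of interpolated demand in cutoff space.

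Section \ref{Sec_M} sets out the model and Huang's theorem. Section \ref{Sec_method} describes the method, and Section \ref{Sec_App} gives the application. The Appendix contains the proofs.

\section{Model}\label{Sec_M}

\subsection{Preliminaries}

We use the model of \cite{H23a}. A market consists of a finite set $F$ of firms and a set $W$ of $n\geq1$ workers. Write $\widetilde F=F\cup\{\nul\}$, where the null firm $\nul$ employs the unmatched workers. Worker $w$ has a strict linear order $\succ_w$ on $\widetilde F$, and firm $f\in F$ has a strict linear order $\succ_f$ on the subsets of $W$. The corresponding weak orders are $\succeq_w$ and $\succeq_f$. For $S\subseteq W$, the choice $\Ch_f(S)$ is the $\succ_f$-best subset of $S$, and $\Ch_{\nul}(S)=S$.

A \textbf{matching} $\mu$ is a partition of $W$ into possibly empty sets $\mu(f)$, $f\in\widetilde F$. We write $\mu(w)=f$ when $w\in\mu(f)$.

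\begin{definition}\label{df_stable}
A matching $\mu$ is \textbf{stable} if
\begin{description}
\item[(i)] $\mu(w)\succeq_w\nul$ for every $w\in W$, and $\Ch_f(\mu(f))=\mu(f)$ for every $f\in F$;
\item[(ii)] no $f\in F$ and $S\subseteq W$ satisfy both $S\succ_f\mu(f)$ and $f\succeq_w\mu(w)$ for all $w\in S$.
\end{description}
\end{definition}

\subsection{Demand type}

Let $\ind(S)\in\{0,1\}^W$ be the indicator vector of $S\subseteq W$. Put $\be_w=\ind(\{w\})$ and $\one=\ind(W)$.

\begin{definition}\label{df_type}
The firms' \textbf{demand type} $\mathcal D\subseteq\{-1,0,1\}^W$ is the set of nonzero vectors of the form
\[
\ind(\Ch_f(S))-\ind(\Ch_f(S')),\qquad f\in F,\quad S'\subset S\subseteq W.
\]
\end{definition}

A finite set of vectors is \textbf{totally unimodular} if, when they are arranged as the columns of a matrix, all minors of that matrix lie in $\{0,\pm1\}$.

\subsection{Existence theorem}

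\begin{theorem}[\citealp{H23a}]\label{thm_main}
If $\mathcal D$ is totally unimodular, then the market has a stable matching.
\end{theorem}

Apart from elementary analysis and linear algebra, our proof uses only Brouwer's theorem: a continuous map from a nonempty compact convex subset of $\mathbb R^n$ to itself has a fixed point.

\section{Method}\label{Sec_method}

Section \ref{Sec_cut} reduces Theorem \ref{thm_main} to an equation in integers, and Section \ref{Sec_inter} extends this equation to real vectors. An example and a comparison with earlier proofs follow.

\subsection{Cutoffs}\label{Sec_cut}

Let $r_w(f)$ be the rank of $f\in\widetilde F$ in the list of $w$, with rank $1$ for her favorite. Put
\[
k_w=r_w(\nul)\geq1,\qquad P=\prod_{w\in W}[0,k_w].
\]
A \textbf{cutoff vector} is an integer point $\bp$ of the box $P$. It determines the applicants to each $f\in\widetilde F$ and the \textbf{aggregate demand} for workers:
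\[
A_f(\bp)=\{w\in W\mid r_w(f)\leq p_w\},\qquad
Z(\bp)=\sum_{f\in\widetilde F}\ind\bigl(\Ch_f(A_f(\bp))\bigr).
\]

\begin{lemma}\label{lma_clear}
If a cutoff vector $\bp$ satisfies $Z(\bp)=\one$, then $\mu(f)=\Ch_f(A_f(\bp))$ defines a stable matching.
\end{lemma}

We need two properties of $Z$. A worker who applies nowhere is not chosen, and one who applies to the null firm is chosen by it. Hence
\begin{equation}\label{boundary}
Z_w(\bp)=0\ \text{ if } p_w=0,\qquad Z_w(\bp)\geq1\ \text{ if } p_w=k_w.
\end{equation}
Raising $p_w$ by one adds $w$ to the applicants of exactly one member of $\widetilde F$ and leaves the other applicant sets unchanged. Hence
\begin{equation}\label{step}
Z(\bp+\be_w)-Z(\bp)\in\mathcal D\cup\{\zero,\be_w\}\quad\text{if } p_w<k_w.
\end{equation}

\subsection{Interpolated demand}\label{Sec_inter}

For any $\bx\in P$, define
\[
\widehat Z(\bx)=\int_{[0,1)} Z\bigl(\lfloor\bx+\theta\one\rfloor\bigr)\,d\theta,
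\]
where the floor is taken in each coordinate. The rounded vector $\lfloor\bx+\theta\one\rfloor$ is a cutoff vector, and it agrees with $\bx$ in every coordinate where $\bx$ is an integer. So $\widehat Z$ equals $Z$ at cutoff vectors, and $\widehat Z$ satisfies (\ref{boundary}) at all points of $P$.

Given a cutoff vector $\bq$ with $\bq+\one\in P$ and an ordering $v_1,\ldots,v_n$ of the workers, we call the simplex
\begin{equation}\label{cell}
\{\bq+\bt\mid 1\geq t_{v_1}\geq\cdots\geq t_{v_n}\geq0\}
\end{equation}
a \textbf{cell}. There are finitely many cells, and they cover $P$.

\begin{lemma}\label{lma_affine}
For each cell (\ref{cell}) there is an integer $n\times n$ matrix $J$ such that
\[
\widehat Z(\bx)=Z(\bq)+J(\bx-\bq)\quad\text{for all $\bx$ in the cell.}
\]
If $\mathcal D$ is totally unimodular, then $\det J\in\{0,\pm1\}$.
\end{lemma}

\begin{lemma}\label{lma_onto}
The image $\widehat Z(P)$ contains the cube $[0,1]^W$.
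\end{lemma}

On a cell with $\det J=\pm1$, a solution of $\widehat Z(\bx)=\one$ must be an integer vector. Lemma \ref{lma_onto} lets us ignore the cells with $\det J=0$, because their images are too thin to be needed in covering a cube. This gives Theorem \ref{thm_main}; see Section \ref{proof_main}.

\subsection{Illustrative example}

\begin{example}
In markets (\ref{bad}) and (\ref{good}) we have $P=[0,3]^2$. Consider the cell with vertices $(1,1)$, $(2,1)$, and $(2,2)$. At the first vertex each worker applies to her favorite firm. At the second, $w_1$ also applies to $f_2$. At the third, $w_2$ also applies to $f_1$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccc|cc}
Market & $Z(1,1)$ & $Z(2,1)$ & $Z(2,2)$ & Columns of $J$ & $\det J$\\\hline
(\ref{bad}) & $(0,1)$ & $(1,0)$ & $(2,1)$ & $(1,-1),\ (1,1)$ & $2$\\
(\ref{good}) & $(0,1)$ & $(1,1)$ & $(2,2)$ & $(1,0),\ (1,1)$ & $1$
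\end{tabular}
\end{center}
In both markets $\widehat Z(\bx)=\one$ has a solution in this cell. In (\ref{bad}) it is $(3/2,3/2)$, where the denominator comes from the determinant. In (\ref{good}) it is the cutoff vector $(2,1)$, at which $f_1$ hires nobody and $f_2$ hires both workers.
\end{example}

\subsection{Relation to earlier proofs}\label{Sec_compare}

The proof of \cite{H23a} has four stages. It builds choice functions for divisible workers and verifies their continuity and revealed preference property. It invokes the existence theorem of CKK. It shows that three transformations of fractional assignments preserve stability. Finally, it proves that a matrix with a row for every firm and every worker is unimodular, and applies the theorem of \cite{HK56}.

The shortest alternative we know of replaces the first three stages by Scarf's lemma, as in \cite{H23b}. One extends each worker's preference to coalitions, takes a dominating vertex, and translates domination into stability. To conclude that the vertex is integral, one must still show that the sets sharing a firm's time differ by vectors of $\pm\mathcal D$. This needs an argument, since $\mathcal D$ compares only choices from nested sets. One must then transfer unimodularity from $\mathcal D$ to the larger matrix.

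Both routes import a theorem that delivers a stable fractional matching and that rests on its own fixed-point or pivoting argument. The present proof imports no such theorem and never defines stability for fractional assignments. The applicant sets it compares are nested by construction, and its only matrix is made of vectors of $\mathcal D$, unit vectors, and zeros.

\section{Application}\label{Sec_App}

The demand type enters the proof only through (\ref{step}), where a firm gains a single applicant. The remaining vectors of $\mathcal D$ can therefore be dropped from the hypothesis.

\begin{definition}
The firms' \textbf{marginal demand type} $\mathcal D^1\subseteq\mathcal D$ is the set of nonzero vectors of the form
\[
\ind(\Ch_f(S\cup\{w\}))-\ind(\Ch_f(S)),\qquad f\in F,\quad S\subseteq W,\quad w\in W\setminus S.
\]
\end{definition}

\begin{theorem}\label{thm_marginal}
If $\mathcal D^1$ is totally unimodular, then the market has a stable matching.
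\end{theorem}

Suppose that each firm hires its best acceptable applicants up to a quota. A new applicant is then rejected, added, or exchanged for one other worker, so every vector of $\mathcal D^1$ has the form $\be_w$ or $\be_w-\be_{w'}$. A $\{0,\pm1\}$-matrix with at most one $+1$ and at most one $-1$ in each column is totally unimodular (\citealp{S86}, Section 19.3). Theorem \ref{thm_marginal} thus contains the existence theorem of \cite{GS62} for college admission. Theorem \ref{thm_main} does not, as Example 2 of \cite{H23a} shows.\footnote{\cite{H22a} notes that total unimodularity can be restored in that particular example by splitting one firm into two.} Firms with quotas can also be combined with firms that need teams.

\begin{example}
Let there be four workers and two firms with the preferences
\begin{align*}
&f_1: \{w_1,w_2\}\succ\{w_1,w_3\}\succ\{w_2,w_3\}\succ\{w_1\}\succ\{w_2\}\succ\{w_3\}\succ\emptyset,\\
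&f_2: \{w_3,w_4\}\succ\emptyset.
\end{align*}
Workers $w_3$ and $w_4$ are complements for $f_2$, so substitutability fails. Theorem \ref{thm_main} does not apply either, because $\mathcal D$ contains $(1,0,1,0)$ and $(1,0,-1,0)$. However,
\[
\mathcal D^1=\{\be_{w_1},\ \be_{w_2},\ \be_{w_3},\ \be_{w_1}-\be_{w_3},\ \be_{w_2}-\be_{w_3},\ \be_{w_3}+\be_{w_4}\}.
\]
After the row of $w_4$ is multiplied by $-1$, each column has at most one entry of each sign. Hence $\mathcal D^1$ is totally unimodular, and a stable matching exists whatever the workers' preferences are.
\end{example}

\section{Appendix}

\subsection{Proofs of the lemmata}

\begin{proof}[Proof of Lemma \ref{lma_clear}]
Since $Z(\bp)=\one$, the sets $\mu(f)$ partition $W$. Every worker has applied to her employer, so $r_w(\mu(w))\leq p_w\leq r_w(\nul)$. For $f\in F$, the set $\mu(f)$ is the best subset of $A_f(\bp)$, and hence of itself. This gives (i). If $f\succeq_w\mu(w)$ for all $w\in S$, then $S\subseteq A_f(\bp)$, and so $\mu(f)\succeq_f S$. This gives (ii).
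\end{proof}

\begin{proof}[Proof of Lemma \ref{lma_affine}]
Let $\bq^0=\bq$ and $\bq^i=\bq^{i-1}+\be_{v_i}$, and let $\bx=\bq+\bt$ lie in the cell. For $\theta\in[0,1)$, the vector $\lfloor\bx+\theta\one\rfloor$ is obtained from $\bq$ by adding $\be_{v_i}$ for each $i$ with $\theta\geq1-t_{v_i}$. These indices form an initial segment of $1,\ldots,n$, so
\[
Z\bigl(\lfloor\bx+\theta\one\rfloor\bigr)=Z(\bq)+\sum_{i:\ \theta\geq1-t_{v_i}}\bigl(Z(\bq^i)-Z(\bq^{i-1})\bigr).
\]
The $i$-th term is present on an interval of length $t_{v_i}$. Integrating gives $\widehat Z(\bx)=Z(\bq)+J\bt$, where column $v_i$ of $J$ is $Z(\bq^i)-Z(\bq^{i-1})$.

By (\ref{step}), column $w$ of $J$ lies in $\mathcal D\cup\{\zero,\be_w\}$. If a column is zero or two columns coincide, then $\det J=0$. Otherwise, expanding along the unit columns shows that, up to sign, $\det J$ is $1$ or a minor of the matrix formed by $\mathcal D$.
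\end{proof}

\begin{proof}[Proof of Lemma \ref{lma_onto}]
The map $\widehat Z$ is continuous, since it is affine on each of finitely many closed sets that cover $P$. Fix $\by\in[0,1]^W$. By Brouwer's theorem, there is $\bx\in P$ with
\[
x_w=\min\bigl\{k_w,\ \max\{0,\ x_w+y_w-\widehat Z_w(\bx)\}\bigr\}\quad\text{for all } w\in W.
\]
Recall that $\widehat Z$ satisfies (\ref{boundary}). If $\widehat Z_w(\bx)>y_w$, the equation forces $x_w=0$, and then $\widehat Z_w(\bx)=0\leq y_w$. If $\widehat Z_w(\bx)<y_w$, it forces $x_w=k_w$, and then $\widehat Z_w(\bx)\geq1\geq y_w$. Both cases are contradictory, so $\widehat Z(\bx)=\by$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}\label{proof_main}

Let $K$ be the union of the images under $\widehat Z$ of the cells with $\det J\neq0$. The images of the other cells lie in finitely many hyperplanes. By Lemma \ref{lma_onto}, $K$ contains all points of $[0,1]^W$ outside these hyperplanes, and such points are dense in $[0,1]^W$. Since $K$ is compact, $\one\in K$.

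Thus $\widehat Z(\bx)=\one$ for some $\bx$ in a cell with $\det J\neq0$. By Lemma \ref{lma_affine}, $\det J=\pm1$ and
\[
\bx=\bq+J^{-1}\bigl(\one-Z(\bq)\bigr).
\]
By Cramer's rule, $\bx$ is an integer vector. Therefore $Z(\bx)=\widehat Z(\bx)=\one$, and Lemma \ref{lma_clear} gives a stable matching.\qed

\subsection{Proof of Theorem \ref{thm_marginal}}

Property (\ref{step}) holds with $\mathcal D^1$ in place of $\mathcal D$, and hence so does Lemma \ref{lma_affine}. Lemmata \ref{lma_clear} and \ref{lma_onto} make no assumption on the demand type, so Section \ref{proof_main} applies unchanged.\qed

\end{document}
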